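\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Voronoi Diagrams for Sums of Convex Functions:\\ A Short Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dickerson, Eppstein, and Wortman proved that the Voronoi diagram of a convex function $g(x)+h(y)$ with $g'g'''<(g'')^2$ and $h'h'''<(h'')^2$ has one simply connected cell per site, and can be built in $O(n\log n)$ expected time from three-site diagrams. We give a short, self-contained proof. A one-variable inequality shows that scaling the gradient down to zero contracts every cell to its site. Consequently, a moving horizontal line enters and leaves each cell at most once, and a divide-and-conquer sweep builds the diagram in $O(n\log n)$ deterministic time, without any assumption of general position.
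\end{abstract}

\begin{IEEEkeywords}
convex function; divide and conquer; log-concavity; minimization diagram; smoothed distance; Voronoi diagram.
\end{IEEEkeywords}

\section{Introduction}

Let $f$ be a function on the plane, let $P$ be a set of $n$ sites, and write $f_p(z)=f(z-p)$. The \emph{minimization diagram} of $P$ assigns to each site $p$ the \emph{cell} on which $f_p$ is smallest. For $f(x,y)=x^2+y^2$ this is the Euclidean Voronoi diagram. For other convex functions the cells may break into many pieces, and one would like conditions on $f$ that prevent this.

For convex distance functions~\cite{CD}, the cells stay connected because they are star-shaped about their sites. In the theory of abstract Voronoi diagrams~\cite{KMM,KLN}, connectivity is an axiom, to be verified in each application. Dickerson, Eppstein, and Wortman~\cite[Theorem~8]{DEW} established it for convex sums $f(x,y)=g(x)+h(y)$ satisfying
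\begin{equation}\label{eq:hyp}
g'g'''<(g'')^2\quad\text{and}\quad h'h'''<(h'')^2 .
\end{equation}
Their proof, the only one we know of, compares the curvatures of level sets, shows by sliding and perturbing these sets that they are pseudocircles, deduces that the bisectors around a site are pseudolines, and applies a theorem on pseudoline arrangements. They then construct the diagram by randomized insertion, using a history DAG and balanced search trees.

We prove their theorem without any of these steps:
\begin{itemize}
\item The cell of $p$ is star-shaped if $\nabla f_p$ is used as the coordinate system. This follows by adding two copies of a one-variable inequality, and it settles the topological part of the theorem (Section~\ref{sec:contract}).
\item On a horizontal line, the cells appear in the order of their sites (Section~\ref{sec:line}).
\item As the line rises, each cell appears and disappears at most once. Two diagrams can therefore be merged in linear time using linked lists, giving a deterministic $O(n\log n)$ bound (Theorem~\ref{thm:main}).
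\end{itemize}
Section~\ref{sec:smoothed} recovers the application to smoothed distance.

The proof uses no outside results, but it borrows several ideas. The paths of our contraction are the curves along which~\cite{DEW} compares curvatures. Gradient coordinates are standard in optimal transport, where Loeper's condition on a cost function makes the cells convex in these coordinates~\cite{Loe,KMT}. The ordering of cells along a line underlies algorithms for distance transforms of images~\cite{Hir,FH}. Our sweep adapts Chan's kinetic formulation~\cite{Cha} of the Preparata--Hong convex hull algorithm~\cite{PH}, and handles simultaneous events by a form of Graham's scan~\cite{Gra}.

\section{Contracting a Cell to Its Site}
\label{sec:contract}

Call a differentiable function $g:\mathbb R\to\mathbb R$ \emph{admissible} if $g'$ is continuous and strictly increasing, $g'(0)=0$, and $\ln|g'|$ is strictly concave on each side of $0$.

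A convex, triply-differentiable $g$ that satisfies~\eqref{eq:hyp} and has its minimum at $0$ is admissible. Indeed, a zero of $g''\ge0$ would also be a zero of $g'''$, contradicting~\eqref{eq:hyp}. So $g''>0$, and away from $0$,
\[
(\ln|g'|)''=\frac{g'g'''-(g'')^2}{(g')^2}<0 .
\]
As in~\cite{DEW}, we take $g$ and $h$ to attain their minima, and move the minima to $0$ by a translation.\footnote{The existence of the minima is implicit in~\cite{DEW}, and the theorem requires it. If $g$ has no minimum, as with $\ln(1+e^x)$, then $g$ is strictly monotone, and of two sites on a horizontal line one has an empty cell.} Through Section~\ref{sec:sweep}, $f(x,y)=g(x)+h(y)$ with $g$ and $h$ admissible. This also covers $|x|^c+|y|^c$ for all $c>1$.

For $0\le\lambda\le1$, let $x_\lambda$ be the unique number with
\[
g'(x_\lambda)=\lambda\, g'(x).
\]
It depends continuously on $(x,\lambda)$, with $x_0=0$ and $x_1=x$.

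\begin{lemma}\label{lem:ineq}
If $0\le\lambda<1$ and $a\ne0$, then
\[
g(x_\lambda+a)-g(x_\lambda)>\lambda\bigl(g(x+a)-g(x)\bigr).
\]
\end{lemma}

\begin{IEEEproof}
Let $D(a)$ be the left side minus the right side. Since $D(0)=0$, it suffices to show that
\[
D'(a)=g'(x_\lambda+a)-\lambda g'(x+a)
\]
has the sign of $a$. If $x=0$ or $\lambda=0$, this holds because $D'(a)=(1-\lambda)g'(a)$. Otherwise, after reflecting the axis if necessary, $0<x_\lambda<x$ and
\[
D'(a)=g'(x_\lambda)\bigl(\rho(x_\lambda)-\rho(x)\bigr),\qquad
\rho(t)=\frac{g'(t+a)}{g'(t)} .
\]
So we need $\rho$ to be strictly decreasing on $t>0$ when $a>0$, and strictly increasing when $a<0$. Where $t+a>0$, both statements follow from the strict concavity of $\ln g'$. On the remaining range $0<t\le-a$, the quantity $|g'(t+a)|$ falls to zero while $g'(t)$ grows, so $\rho$ increases strictly to zero before becoming positive.
\end{IEEEproof}

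Define the cell and the \emph{open cell} of a site $p$ by
\begin{align*}
V(p)&=\{z\mid f_p(z)\le f_q(z)\text{ for all sites }q\},\\
U(p)&=\{z\mid f_p(z)< f_q(z)\text{ for all sites }q\ne p\}.
\end{align*}
Both contain $p$. The cells cover the plane, and the open cells are disjoint.

\begin{proposition}\label{prop:contract}
The sets $U(p)$ and $V(p)$ are contractible, hence simply connected, and $V(p)$ is the closure of $U(p)$.
\end{proposition}

\begin{IEEEproof}
Translate the sites so that $p=0$. For $z=(x,y)$ put $z_\lambda=(x_\lambda,y_\lambda)$, where $y_\lambda$ is defined using $h$. Let $z\in V(p)$, let $\lambda<1$, and let $q\ne0$ be a site. Add the inequality of Lemma~\ref{lem:ineq} for $g$ and $a=-q_x$ to the one for $h$ and $a=-q_y$. (If one coordinate of $q$ is zero, its inequality is replaced by $0=0$.) We obtain
\[
f_q(z_\lambda)-f_p(z_\lambda)>\lambda\bigl(f_q(z)-f_p(z)\bigr)\ge0 .
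\]
Thus $z_\lambda\in U(p)$ for every $\lambda<1$. The map $(z,\lambda)\mapsto z_\lambda$ therefore contracts both sets to $p$, and every point $z$ of the closed set $V(p)$ is a limit of points $z_\lambda\in U(p)$.
\end{IEEEproof}

\section{Cells Along a Horizontal Line}
\label{sec:line}

For $p\in S\subseteq P$, let $I_S(p)$ be the projection onto the $y$ axis of the open cell of $p$ in the diagram of $S$. By Proposition~\ref{prop:contract}, it is an open interval. We say that $p$ is \emph{visible in $S$} at height $y$ if $y\in I_S(p)$; it is then visible in every subset of $S$ that contains it. A height is \emph{generic} if it is not an endpoint of any of these finitely many intervals. In this section we work on a horizontal line of generic height, and say that $p$ \emph{beats} $q$ wherever $f_p<f_q$.

Order the sites by $x$-coordinate, breaking ties by $y$-coordinate, and let $p<q$. If $p_x<q_x$, then $f_p-f_q$ is strictly increasing in $x$, because $g'$ is. If $p_x=q_x$, then $f_p-f_q$ is independent of $x$ and strictly increasing in $y$, so it vanishes only at one nongeneric height. In both cases our line has a threshold $t(p,q)\in[-\infty,\infty]$ such that $p$ beats $q$ to its left and $q$ beats $p$ to its right. Hence the cells of $S$ occur along the line in sorted order. Let $\Lambda_S$ be the sorted list of sites visible in $S$.

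Split $S$ into an initial part $L$ and a final part $R$. A \emph{candidate} is a prefix of $\Lambda_L$ followed by a suffix of $\Lambda_R$; either may be empty. A member of a candidate is \emph{locally visible} if it is visible in the set consisting of itself and its at most two neighbors in the candidate.

\begin{lemma}\label{lem:line}
(a) $\Lambda_S$ is a candidate. (b) If a candidate contains $\Lambda_S$ and all its members are locally visible, then it equals $\Lambda_S$.
\end{lemma}

\begin{IEEEproof}
(a) Every site of $\Lambda_S$ belongs to $\Lambda_L$ or $\Lambda_R$. Suppose that $p<q$ both lie in $\Lambda_L$, that $p$ beats the rest of $L$ at $x$, and that $q$ beats the rest of $S$ at $x'$. Then $x<x'<t(q,r)$ for all $r\in R$. So at $x$ the site $p$ beats $q$, which beats all of $R$, and therefore $p\in\Lambda_S$. The argument for $\Lambda_R$ is symmetric.

(b) Let the candidate be $c_1,\dots,c_m$, and set $t_0=-\infty$, $t_i=t(c_i,c_{i+1})$, and $t_m=\infty$. Local visibility says that $t_0<t_1<\dots<t_m$. By transitivity, $c_i$ beats all other members throughout $(t_{i-1},t_i)$. Choose a point of this interval at which no two sites tie. The best site of $S$ there is visible, so it belongs to the candidate, and must be $c_i$. Thus $c_i\in\Lambda_S$.
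\end{IEEEproof}

We store $\Lambda_L$ and $\Lambda_R$ as doubly linked lists, and a candidate as a pointer into each. One \emph{round} modifies a candidate as follows.
\begin{enumerate}
\item Lengthen the prefix and the suffix by one site each, where possible.
\item While the last site of the prefix or the first site of the suffix is not locally visible, remove that site.
\end{enumerate}

\begin{lemma}\label{lem:round}
A round leaves a candidate unchanged if and only if that candidate is $\Lambda_S$. If a candidate differs from $\Lambda_S$ in $k$ sites, then repeating rounds until nothing changes takes $O(k+1)$ pointer moves and local visibility tests.
\end{lemma}

\begin{IEEEproof}
Sites of $\Lambda_S$ are never removed. After a round every member is locally visible, since a member not covered by step~2 has all its neighbors in its own half of $S$. So a candidate that contains $\Lambda_S$ becomes $\Lambda_S$ in one round, by Lemma~\ref{lem:line}(b). Any other candidate permanently gains a site of $\Lambda_S$, by Lemma~\ref{lem:line}(a). This proves the first claim, and limits the number of rounds to $k+2$. Each round adds at most two sites, and each removal discards either an added site or one of the at most $k$ initial members outside $\Lambda_S$.
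\end{IEEEproof}

\section{Constructing the Diagram}
\label{sec:sweep}

As in~\cite{DEW}, we are given a constant-time primitive that finds the diagram of a set $T$ of at most three sites. During the sweep, we read from its output only the vertical extent $I_T(p)=(\alpha,\beta)$ of each cell, and we only compare these numbers.\footnote{We take a diagram to specify where its edges end, including the limiting heights of unbounded edges. A finite $\alpha$ or $\beta$ is the height of a vertex, a horizontal edge, or a horizontal asymptote.} The site $p$ is visible in $T$ at the generic heights \emph{just above} $y$ exactly when $\alpha\le y<\beta$. We can therefore perform rounds just above any height, including $-\infty$.

The \emph{history} of $S$ consists of the list $\Lambda_S$ just above $-\infty$, followed by its insertions and deletions in order of height. Each insertion names the site that it follows, and many changes may share a height. Because $I_S(p)$ is an interval, each site is inserted at most once and deleted at most once.

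\begin{proposition}\label{prop:merge}
The history of $S$ can be computed from the histories of $L$ and $R$ in time $O(|S|)$.
\end{proposition}

\begin{IEEEproof}
Starting from the empty candidate, find $\Lambda_S$ just above $-\infty$ in time $O(|S|)$ by Lemma~\ref{lem:round}. Then sweep upward, maintaining $\Lambda_L$, $\Lambda_R$, and the candidate $\Lambda_S$.

A round applied to $\Lambda_S$ removes only the sites it has just added. Its tests thus involve a set $K$ of at most six sites: the last two of the prefix, the first two of the suffix, and the two added sites. The outcome of this round, and hence by Lemma~\ref{lem:round} the list $\Lambda_S$, stays the same until either $\Lambda_L$ or $\Lambda_R$ changes, or the sweep passes an endpoint of some $I_T(p)$ with $T\subseteq K$ and $|T|\le3$. Find the next such finite height in constant time and stop there; if there is none, we are done.

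At a stop, replay all changes to $\Lambda_L$ and $\Lambda_R$ at that height. If the end of the prefix is deleted, move its pointer to the preceding site, and treat the suffix symmetrically. Then perform rounds just above this height until the candidate is again $\Lambda_S$. Record the net changes to $\Lambda_S$: first the deletions, then each run of new sites from left to right.

Suppose that the three lists undergo a total of $k$ changes at this stop. After the replay, the candidate differs from the old $\Lambda_S$ only in replayed sites, so it differs from the new $\Lambda_S$ in at most $k$ sites. The stop therefore costs $O(k+1)$. The sum of $k$ over all stops is at most $4|S|$. A stop with $k=0$ leaves $K$ unchanged, and $K$ supplies only $O(1)$ heights, so only $O(1)$ such stops can occur consecutively. The total time is $O(|S|)$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Let $f(x,y)=g(x)+h(y)$, where $g$ and $h$ are convex and triply-differentiable, attain their minima, and satisfy~\eqref{eq:hyp}; or, more generally, let $g$ and $h$ be translates of admissible functions. Then the minimization diagram of any $n$ distinct sites consists of $n$ simply connected cells, one per site, and has $O(n)$ edges and vertices. Given the three-site primitive, it can be constructed in deterministic time $O(n\log n)$.
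\end{theorem}

\begin{IEEEproof}
Proposition~\ref{prop:contract} gives the statement about cells. Sort the sites, halve them recursively, and merge the histories by Proposition~\ref{prop:merge}. This produces the history of $P$ in time $O(n\log n)$.

It remains to read off the diagram. At a generic height, the cell of a visible site $p$ is the interval between its bisectors with its predecessor and successor in $\Lambda_P$, and is unbounded on a side with no neighbor. By Proposition~\ref{prop:contract}, $V(p)$ is the closure of the union of these intervals. So the successive predecessors and successors of $p$ list the bisector arcs on its left and right sides, together with their ranges of heights. Any other edge lies on a horizontal bisector, which has the whole cell on one side, so it joins the left and right sides at the top or bottom of the cell. By strict convexity of $h$, the site across such an edge is the next site directly above or below $p$. The primitive, applied to the three sites of two consecutive edges, locates their common vertex.

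Each of the at most $2n$ changes in the history creates at most two neighboring pairs, and each cell has at most two horizontal edges. Hence there are $O(n)$ edges and vertices, and they are found in $O(n)$ further time.
\end{IEEEproof}

\section{Application to Smoothed Distance}
\label{sec:smoothed}

For points $p$ and $q$ other than the origin $o$, the \emph{smoothed distance} is
\[
d_o(p,q)=\frac{2|p-q|}{|p|+|q|+|p-q|}.
\]
For completeness we deduce a deterministic version of~\cite[Theorem~9]{DEW}. The reduction, by logarithmic coordinates and a quadratic extension of $h$, is taken from that paper. The primitive is used for the extended function.

\begin{corollary}
Suppose that $\angle poq\le\pi/2$ whenever a point $q\ne o$ lies in the smoothed-distance cell of a site $p$. Then all cells are connected, and the diagram can be constructed in deterministic time $O(n\log n)$.
\end{corollary}

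\begin{IEEEproof}
View points as complex numbers and write $q/p=e^{x+iy}$ with $|y|\le\pi$. The law of cosines gives
\[
1-\frac{|p-q|^2}{(|p|+|q|)^2}=2e^{-g(x)-h(y)},
\]
where $g(x)=\ln(2+2\cosh x)$ and $h(y)=-\ln(1+\cos y)$. Set $h(y)=\infty$ for $|y|\ge\pi$. Then $d_o$ increases with $f=g+h$. Taking all complex logarithms of the sites as new sites, the cells we want are the images under $\exp$ of the cells $V(p)$ of $f$.

Let $\tilde h$ be the even function that agrees with $h$ on $[-\pi/2,\pi/2]$ and has $\tilde h'(y)=1+y-\pi/2$ for $y\ge\pi/2$. On the positive axis, $(\ln g')'=1/\sinh x$, while $(\ln\tilde h')'$ equals $1/\sin y$ up to $\pi/2$ and $1/(1+y-\pi/2)$ afterwards. Both decrease strictly, so $g$ and $\tilde h$ are admissible. Let $\tilde U(p)$ and $\tilde V(p)$ be the cells of $\tilde f=g+\tilde h$. The proof of Proposition~\ref{prop:contract} applies unchanged to this infinite set of sites.

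By hypothesis, $\tilde f_p=f_p$ on $V(p)$. A boundary point of $U(p)$ lies in $V(p)\cap V(q)$ for some $q\ne p$, so $\tilde f_p=\tilde f_q$ there, and the point is outside $\tilde U(p)$. Since $\tilde U(p)$ is connected and contains $p$, it lies in $U(p)$, and hence $\tilde V(p)\subseteq V(p)$. Conversely, each $z\in V(p)$ lies in some $\tilde V(q)\subseteq V(q)$, so $\tilde f_p(z)=\tilde f_q(z)$ and $z\in\tilde V(p)$. Thus $V(p)=\tilde V(p)$, which is connected.

The boundary argument used only sites $q$ with $|q_y-p_y|\le\pi$, so discarding other sites does not enlarge $\tilde V(p)$. Apply Theorem~\ref{thm:main} to $\tilde f$ and the $3n$ logarithms with $y$-coordinate in $[-2\pi,4\pi)$, and keep the cells of the $n$ with $y$-coordinate in $[0,2\pi)$.
\end{IEEEproof}

\section{Conclusions}

Condition~\eqref{eq:hyp} entered the proof only through strict convexity and Lemma~\ref{lem:ineq}. Adding $d$ copies of that lemma instead of two proves Proposition~\ref{prop:contract} in $\mathbb R^d$, for any sum $g_1(x_1)+\dots+g_d(x_d)$ of admissible functions. This partly answers the question in~\cite{DEW} about higher dimensions. We leave two questions:
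\begin{itemize}
\item How many faces can these diagrams have when $d\ge3$?
\item Which convex functions, besides such sums, always have cells that are star-shaped in gradient coordinates?
\end{itemize}

\end{document}
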